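# Reciprocity for families Seiberg–Witten invariants, and obstructions in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraglia and Konno expressed the families Seiberg–Witten invariants through the families Bauer–Furuta invariant and computed their Steenrod squares. They deduced that $c_1(D)=w_2(H^+)$ mod 2 when the fibre has odd Seiberg–Witten invariant and $b^+\equiv3\pmod 4$. We prove a reciprocity law for the mod 2 families invariants. It gives a closed formula for these invariants and extends the Baraglia–Konno relation to a formula for every Chern class of $D$. In particular, under their hypotheses, $c_j(D)$ vanishes mod 2 above the virtual rank of $D$. We obtain constraints for all $b^+>1$, and the complete list of mod 2 relations for $b^+=3$. We also extend the Steenrod formula to odd primes, which yields obstructions from even Seiberg–Witten invariants.

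## 1. Introduction

Let $X$ be a closed, connected, oriented smooth 4-manifold with $b_1=0$, and let $\mathfrak s$ be a spin$^c$ structure on it. A *spin$^c$ family* is a smooth $X$-bundle $E\to B$ with a spin$^c$ structure on the vertical tangent bundle extending $\mathfrak s$. Unless stated otherwise, $B$ is a connected finite CW complex. Such a space is a homotopy retract of a closed manifold, so the results of [BK] apply.

Let $D\in K(B)$ be the Dirac index, of virtual rank $d=(c_1(\mathfrak s)^2-\operatorname{sign}X)/8$. Let $H^+\to B$ be the bundle of self-dual harmonic forms. A *chamber* is a homotopy class of nowhere zero sections of $H^+$. It determines the families invariants $SW_m\in H^{2m-2d+b^++1}(B)$ for $m\ge0$. Put
$$k=\lfloor (b^+-1)/2\rfloor,\qquad n=d-k-1 .$$
If the ordinary invariant $SW(X,\mathfrak s)$ is nonzero, then $b^+=2k+1$, the moduli space has dimension $2n\ge 0$, and $SW_n=SW(X,\mathfrak s)$.

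Write $w_i=w_i(H^+)$ and $c_j=c_j(D)$. Let $\bar w_i$ and $s_j$ be the components of $w(H^+)^{-1}$ and $c(D)^{-1}$, with $s_j=0$ for $j<0$.

### Previously known results

Baraglia and Konno gave a cohomological formula for $SW_m$ and computed $Sq^i(SW_m)$ [BK, Theorems 1.1, 1.2]. They deduced the following obstruction [BK, Corollary 1.3]:
$$b^+\equiv 3 \pmod 4\ \text{ and }\ SW(X,\mathfrak s)\text{ odd}\quad\Longrightarrow\quad c_1=w_2 \pmod 2. \tag{1}$$
This relation underlies their non-smoothable $K3$ family and their exotic diffeomorphisms of irreducible 4-manifolds [BK2].

Their higher relations [BK, §4.1] either contain the unknown classes $SW_m$ or need hypotheses on the family. For example, suppose $SW(X,\mathfrak s)$ is odd and $2^a$ exactly divides $k$. They prove $s_{2^a}=0$ assuming $w(H^+)=1$. For $n=0$ they prove $c(D)=w(H^+)$ assuming that all higher $SW_m$ vanish.

The closest later results are these.

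- Baraglia [B1] proved $w_{b^+}s_j=0$ for $j>-d$.
- For *spin* families, Baraglia [B2] proved $SW_{2m}=w_{b^+-3}\,s_{2m-d+2}$ mod 2 and further vanishing relations, extending Kato–Konno–Nakamura [KKN].
- Adachi [A] refined the degree two relation for homotopy $K3$ surfaces and certain homology tori.
- For genuine finite group actions, Fang [Fa], Nakamura [N] and Baraglia [B3] proved mod $p$ vanishing and localisation theorems.

### New results

In Theorems A–C all classes are reduced mod 2.

**Theorem A (reciprocity).** *For any spin$^c$ family with a chamber, and $i,j\ge0$, put*
$$T_{ij}=\sum_{l+r\le k}\binom{k-l}{r}\,w_{2l}\,SW_{i+r}\,s_{j-n-l-r}.$$
*Then $T_{ij}=T_{ji}$. If $b^+$ is odd, then $T_{ii}=SW_i^2$. If $n\ge0$, then*
$$\sum_{i\ge0}SW_{n+i}=c(D)^{-1}\sum_{l+r\le k}\binom{k-l}{r}\,w_{2l}\,SW_{n+r}. \tag{2}$$

The proof works for any monopole map. It therefore also covers $b_1>0$, with $B$ replaced by the Jacobian bundle as in [BK].

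**Theorem B (obstructions in all degrees).** *Suppose $b^+>1$ and $SW(X,\mathfrak s)$ is odd. Let $2^a$ exactly divide $k$, and put $\rho=2^a-1-n$. Every spin$^c$ family satisfies the following.*

1. *All odd Stiefel–Whitney classes of $H^+$ vanish.*
2. *$s_j=\bar w_{2j}$ whenever $0<j<2^r$ and $2^r\mid k+j$ for some $r$.*
3. *We have $\rho\ge0$, and there are classes $g_i\in H^{2i}(B)$ such that $(1+g_1+\dots+g_\rho)\,c(D)$ vanishes in all degrees above $2(d+\rho)$.*
4. *If $b^+\equiv3\pmod4$, then $c_j=0$ for all $j>d$. For any chamber and every $j$,*
$$c_j=\sum_{l=0}^{\min(j,k)}\binom{d-l}{j-l}\,w_{2l}\,SW_{j-l}. \tag{3}$$
5. *For any chamber, every $c_j$ and every $SW_m$ is a universal polynomial in the $b^+-1$ classes $w_2,w_4,\dots,w_{2k},SW_{n+1},\dots,SW_{n+k}$.*

Relation (1) is the case $j=1$ of part 2, and also of (3). For $b^+\equiv5\pmod 8$, part 2 begins with $c_1^2+c_2=w_2^2+w_4$. Part 4 says that, mod 2, the virtual bundle $D$ behaves like an actual bundle of rank $d$. The inequality $\rho\ge0$ concerns only the fibre and is known [BF, B3].

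**Theorem C (the case $b^+=3$).** *If $b^+=3$ and $SW(X,\mathfrak s)$ is odd, then in any chamber*
$$w(H^+)=1+w_2,\qquad c(D)=(1+SW_1)(1+SW_1+w_2),\qquad SW_m=SW_1^m .$$
*These identities generate all universal polynomial relations among the $w_i$, $c_j$ and $SW_m$, even if one considers only smooth $K3$ families.*

The results of [BK] assume a spin$^c$ structure on the whole family. If the monodromy merely preserves the isomorphism class of $\mathfrak s$, there is an obstruction $\alpha\in H^3(B;\mathbb Z)$ to finding one.

**Theorem D.** *Let $b^+>3$ and $n=0$. For every smooth oriented $X$-bundle whose monodromy preserves $\mathfrak s$, we have $SW(X,\mathfrak s)\cdot\alpha=0$. If $SW(X,\mathfrak s)$ is odd, all odd Stiefel–Whitney classes of $H^+$ vanish.*

In this range the spin$^c$ hypothesis is thus automatic when $SW(X,\mathfrak s)=\pm1$. This includes the canonical structure of a symplectic manifold [T].

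Proposition 2.1 below extends [BK, Theorem 1.2] to odd primes, a computation left open in [BK, §4]. We apply it to *homotopy coherent actions* of $\Gamma=(\mathbb Z/p)^r$, meaning spin$^c$ families over $B\Gamma$; compare [KPT, LS]. By Atiyah's completion theorem, such a family has $D=\sum_\chi d_\chi\chi$. Here $\chi$ runs over the characters of $\Gamma$, and the $d_\chi$ are a priori only $p$-adic integers with sum $d$.

**Theorem E.** *Suppose $b^+>1$ and $p\nmid SW(X,\mathfrak s)$.*

1. *If $p=2$, all $d_\chi$ are ordinary integers, and the negative ones have sum at least $-\rho$. In particular $D$ is an actual representation when $b^+\equiv3\pmod4$.*
2. *If $p$ is odd, $\Gamma=\mathbb Z/p$ and $\dim (H^+)^\Gamma=2\kappa+1>1$, then some $d_\chi$ is an ordinary integer with $\kappa<d_\chi\le p\kappa$.*

For genuine actions, the lower bound in part 2 is the Fang–Nakamura theorem.

Finally, consider a topological bundle with one fibre identified with $X$. Call it *smoothable* if it can be made a smooth bundle inducing the given smooth structure on that fibre.

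**Theorem F.** *Let $X$ be simply connected.*

1. *If $b^\pm\ge2$, $c_1(\mathfrak s)$ is primitive and $SW(X,\mathfrak s)\neq0$, there is a non-smoothable $X$-bundle over some $\mathbb{CP}^N$.*
2. *If moreover $b^\pm\ge3$ and $SW(X,\mathfrak s)$ is odd, there is one over $\mathbb{CP}^N$ for every power of two $N>d+\rho$. It has $H^+$ trivial, and any smoothing would have $c_j=0$ mod 2 for $0<j<N$.*
3. *If $b^\pm\ge5$, $n=0$ and $SW(X,\mathfrak s)$ is odd, there is a non-smoothable $X$-bundle over $\mathbb{RP}^2\times S^1$.*

Part 1 has no parity or congruence hypothesis. Part 2 shows that Theorem B gives geometric obstructions in arbitrarily high degree for a fixed $X$.

The gauge-theoretic input throughout is the formula of [BK]. At the prime 2, the new step is to solve the resulting Steenrod relations and eliminate the unknown invariants. I do not claim that the relations are complete when $b^+>3$.

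## 2. Cohomology operations at every prime

We first recall the formula of [BK]. Finite dimensional approximation gives a *monopole map*
$$f:S^{V\oplus U}\to S^{V'\oplus U\oplus H^+}.$$
This is a fibrewise pointed $S^1$-map which restricts to the inclusion on $U$. The bundles $V,V'$ are complex with $V-V'=D$, and $U$ is real with trivial action. We use coefficients in $\mathbb F_p$, and orient $U$ and $H^+$ if $p$ is odd.

A chamber $\phi$ gives an equivariant class $\tau^\phi$ relative to $S^U$. It is pulled back from the Thom class of the normal bundle of $\phi(B)$. Let $\pi:\mathbb P(V)\to B$ be the projection, $\mathcal L=\mathcal O(1)$ and $x=c_1(\mathcal L)$.

By [BK, Propositions 3.3, 3.5 and Theorem 3.6], $H^*_{S^1}(S^{V\oplus U},S^U)$ is a free $H^*(\mathbb P(V))$-module on the coboundary $\delta\tau_U$ of the Thom class of $U$. Moreover, if $f^*\tau^\phi=\eta\,\delta\tau_U$, then
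$$SW_m=\Lambda(x^m),\qquad\text{where }\ \Lambda(g)=\pi_*(g\eta)\ \text{ for } g\in H^*(B)[x].$$

Tensoring the spin$^c$ structure with a line bundle $L\to B$ preserves $\mathbb P(V)$ and $\eta$, and replaces $x$ by $x-c_1(L)$. So when $n=0$ it has the effect
$$SW_1\longmapsto SW_1-SW(X,\mathfrak s)\,c_1(L). \tag{4}$$
The same holds with integer coefficients.

For $p=2$, let $P=Sq$ be the total square. For odd $p$, let $P=\sum P^{(r_1,r_2,\dots)}\xi_1^{r_1}\xi_2^{r_2}\cdots$ be Milnor's total operation [M], with formal variables $\xi_i$. It is a stable ring homomorphism, and it sends a first Chern class $y$ to $y+\sum\xi_iy^{p^i}$. Define the multiplicative characteristic class $q$ by $P\tau_W=q(W)\tau_W$.

**Proposition 2.1.** *For $g\in\mathbb F_p[x]$,*
$$P\Lambda(g)=\Lambda\big(P(g)\,q(H^+)\,q(D\otimes\mathcal L)^{-1}\big).$$

*Proof.* As in [BK, §4.1], apply $P$ to $f^*\tau^\phi=\eta\,\delta\tau_U$. Since $P$ commutes with $f^*$ and $\delta$, cancelling $q(U)$ gives
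$$P\eta=q(V'\otimes\mathcal L)\,q(H^+)\,\eta .$$
The vertical tangent bundle of $\mathbb P(V)$ is stably $V\otimes\mathcal L$. Wu's formula for fibre integration therefore reads $P\pi_*\gamma=\pi_*\big(P(\gamma)\,q(V\otimes\mathcal L)^{-1}\big)$. Take $\gamma=g\eta$. ∎

## 3. Proof of Theorem A

We work mod 2. By the splitting principle, Proposition 2.1 becomes
$$Sq(SW_m)=w(H^+)\,\Lambda\Big(x^m\sum_j s_j(1+x)^{m-d-j}\Big). \tag{5}$$
This is [BK, Theorem 1.2]. Put
$$\Sigma(y)=\sum_j s_jy^{-d-j},\qquad h(u)=\sum_{l=0}^k w_{2l}u^{k-l}.$$

Let $N=\deg SW_m$. Multiplying the degree $N+i$ part of (5) by $t^{N-i}$ and summing gives
$$\sum_i Sq^i(SW_m)\,t^{N-i}=\Big(\sum_i w_it^{b^++1-i}\Big)\,\Lambda\big(x^m(x+t^2)^m\,\Sigma(x+t^2)\big).$$
Negative powers of $x+t^2$ are expanded in powers of $t^{-2}$. Since $Sq^i$ vanishes on classes of degree less than $i$, the left side is a polynomial in $t$. Its constant term is $SW_m^2$.

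The last factor on the right depends only on $u=t^2$. A chamber exists, so $w_{b^+}=0$. Hence the terms with $i$ even in the first factor sum to $uh(u)$ if $b^+$ is odd, and to $t\,uh(u)$ if $b^+$ is even. Separating even and odd powers of $t$ shows that
$$F_m(u)=u\,h(u)\,\Lambda\big(x^m(x+u)^m\,\Sigma(x+u)\big)$$
is a polynomial in $u$. If $b^+$ is odd, then $F_m(0)=SW_m^2$.

Write $\operatorname{Res}_y$ for the coefficient of $y^{-1}$. For $g\in\mathbb F_2[x,y]$ define
$$\langle g\rangle=\Lambda\big(\operatorname{Res}_y\,h(x+y)\,g(x,y)\,\Sigma(y)\big).$$
Expanding $h(x+y)$ gives $\langle x^iy^j\rangle=T_{ij}$.

The substitution $y=x+u$ preserves residues, because $\operatorname{Res}_u(x+u)^j$ is $1$ for $j=-1$ and $0$ otherwise. In characteristic two it turns $x+y$ into $u$. Therefore
$$\langle (xy)^m(x+y)^r\rangle=\operatorname{Res}_u\,u^{r-1}F_m(u).$$

Taking $r=0$ gives $T_{mm}=F_m(0)$, which proves the assertion about the diagonal. For $r\ge1$ the residue is zero. So $\langle\,\cdot\,\rangle$ kills the product of $x+y$ with any symmetric polynomial. Over $\mathbb F_2$, the polynomial $x^iy^j+x^jy^i$ is such a product. Thus $T_{ij}=T_{ji}$.

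If $n\ge0$, the definition gives $T_{n+i,n}=SW_{n+i}$. Summing the identities $T_{n+i,n}=T_{n,n+i}$ over $i\ge0$ gives (2). ∎

## 4. Proofs of Theorems B and C

### Reduction to the case of a chamber

We have $d>0$, and hence $w_{b^+}=0$ by [B1]. We recall the argument. Pull back the equivariant Thom class by $f$ and restrict to $S^U$. This gives $w_{b^+}e(V')=\beta\, e(V)$ for some $\beta\in H^*(B)[x]$. The equivariant Euler classes are monic in $x$, and $e(V)$ has the larger degree. So both sides vanish.

By the Gysin sequence, the cohomology of the unit sphere bundle $S(H^+)$ is a free $H^*(B)$-module with a basis containing $1$. Choose a graded module projection onto $H^*(B)\cdot1$.

The pulled-back family over $S(H^+)$ has a tautological chamber. Identities among the $w_i$ and $c_j$ descend to $B$ by injectivity. Part 3 descends by applying the projection to the $g_i$. We may therefore assume that a chamber is given.

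Put $\sigma_i=SW_{n+i}$. Then $\sigma_0=1$, and $\sigma_i=0$ for $i<0$. For $i,j\ge-n$, put
$$t_{ij}=T_{n+i,n+j}=\sum_{l+r\le k}\binom{k-l}{r}w_{2l}\,\sigma_{i+r}\,s_{j-l-r}. \tag{6}$$

### Parts 1 and 2

Take $m=n$ in (5). The left side is $1$, so
$$w(H^+)^{-1}=\sum_{i,l\ge0}\binom{k+i+l}{l}\,s_i\,\sigma_l .$$
The right side lies in even degrees, and hence so does $w(H^+)$. Its component of degree $2j$ is $\sum_{l\le j}\binom{k+j}{l}s_{j-l}\sigma_l$. If $2^r\mid k+j$ and $j<2^r$, Lucas's theorem leaves only the term $l=0$.

### Part 3

Introduce the series $\sigma(z)=\sum\sigma_iz^i$, $s(z)=\sum s_iz^i$, $c(z)=s(z)^{-1}$, and
$$\Theta_i(z)=\sum_{l+r\le k}\binom{k-l}{r}w_{2l}\,\sigma_{i+r}\,z^{l+r}.$$
Each $\Theta_i$ is a polynomial of degree at most $k$. By (6), $t_{ij}$ is the coefficient of $z^j$ in $s\Theta_i$. Formula (2) says that $c\sigma=\Theta_0$.

Let $J=2^a$. Collecting terms in (6) gives
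$$t_{iJ}=\sum_{r=0}^Jq_r\sigma_{i+r},\qquad q_r=\sum_{l\le k-r}\binom{k-l}{r}w_{2l}\,s_{J-l-r}.$$
Here $q_J=\binom kJ=1$. Define
$$Q(z)=\sum_{r=0}^Jq_rz^{J-r},\qquad G=Q\sigma+z^Js\,\Theta_J .$$
The coefficient of $z^m$ in $G$ lies in $H^{2m}(B)$, and $G(0)=1$. For every $i\ge-n$, the coefficient of $z^{J+i}$ is $t_{iJ}+t_{Ji}$, which vanishes by reciprocity.

It follows that $J-n\ge1$ and that $G$ is a polynomial of degree at most $J-n-1=\rho$. Finally,
$$c\,G=Q\,\Theta_0+z^J\Theta_J \tag{7}$$
has degree at most $J+k=d+\rho$. Take the $g_i$ to be the coefficients of $G$.

### Part 4

Here $k$ is odd, so $J=1$, $n=0$ and $G=1$. Part 2 gives $q_0=s_1+w_2=0$, so $Q=1$. Now (7) reads $c=\Theta_0+z\Theta_1$, a polynomial of degree at most $d$. Comparing coefficients and using Pascal's identity gives (3).

### Part 5

We show by induction on $N$ that $\sigma_N$ and $s_N$ are polynomials in the listed classes. If $N\le k$, then $\sigma_N$ is listed. If $N>k$, pair the term $j$ with the term $N-j$ and use Theorem A:
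$$\sum_{0<j<N}t_{N-j,j}=\begin{cases}0&N\text{ odd},\\ \sigma_{N/2}^2&N\text{ even}.\end{cases}$$
By (6), the coefficient of $\sigma_N$ on the left is $\sum_{0<j<N}\binom kj=2^k-1$, which is odd. The other terms involve only the $w_{2l}$ and the $\sigma_i,s_i$ with $i<N$. This determines $\sigma_N$.

The identity $t_{0N}=t_{N0}=\sigma_N$ then determines $s_N$, which occurs in it with coefficient $1$. This completes the proof of Theorem B. ∎

### Proof of Theorem C

Here $k=1$ and $n=0$. Theorem B gives $w(H^+)=1+w_2$ and $s_1=w_2$. The identity $t_{11}=\sigma_1^2$ becomes $\sigma_2=\sigma_1^2$. By (3),
$$c(D)=1+w_2+\sigma_1^2+w_2\sigma_1=(1+\sigma_1)(1+\sigma_1+w_2).$$
Formula (2) now gives $\sum\sigma_i=(1+\sigma_1)^{-1}$.

It remains to show that $w_2$ and $SW_1$ satisfy no universal relation. The holomorphic involution $z_0\mapsto-z_0$ of the Fermat quartic fixes the Kähler form and negates the holomorphic 2-form. Its Borel construction over $\mathbb{RP}^N$ is a spin$^c$ family with a chamber. It has $w_2=\theta^2$, where $\theta$ generates $H^1$.

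Pull this family back to $\mathbb{RP}^N\times\mathbb{CP}^N$ and twist by $\mathcal O(1)$, whose Chern class we call $v$. By (4), $SW_1$ is $v$ or $v+\theta^2$. So no nonzero polynomial in $w_2$ and $SW_1$ vanishes for all $N$. ∎

**Remark (sharpness for all $b^+\equiv 3$ mod 4).** Let $L$ and $W$ be complex bundles of ranks $1$ and $k$. The proper map
$$L\oplus(L\otimes W)\to\mathbb R\oplus W,\qquad(\zeta,\omega)\mapsto(|\zeta|^2-|\omega|^2,\ 2\bar\zeta\omega)$$
is a monopole map. Its ordinary invariant is $\pm1$, since the preimage of $(1,0)$ is one regular orbit. By the splitting principle, the classes $c_1,\dots,c_d$ satisfy no universal relation in these examples, and neither do $w_2,\dots,w_{2k}$. So for abstract monopole maps, parts 1 and 4 of Theorem B give all relations among the $w_i$ alone and among the $c_j$ alone.

## 5. Proof of Theorem D

The space of spin$^c$ structures on $X$ is a torsor over $\operatorname{Map}(X,K(\mathbb Z,2))$. Since $H^1(X;\mathbb Z)=0$, the identity component of this mapping space is equivalent to the constant maps. So the spin$^c$ structures isomorphic to $\mathfrak s$ on the fibres form a principal fibration
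$$\mathbb{CP}^\infty\to\widetilde B\to B .$$
Its sections are the spin$^c$ structures on the family, and $\alpha$ is the transgression of the generator $v\in H^2(\mathbb{CP}^\infty;\mathbb Z)$.

The pulled-back family over $\widetilde B$ has a tautological spin$^c$ structure. Over the fibre $\mathbb{CP}^\infty$ it is the product family twisted by $\mathcal O(1)$. The space $\widetilde B$ has finite type, so our results apply on its skeleta.

We may assume $SW(X,\mathfrak s)\ne0$. To prove $SW(X,\mathfrak s)\alpha=0$, we may restrict to the 3-skeleton of $B$, since this is injective on $H^3$. A chamber exists there because $b^+>3$. Pull it back to $\widetilde B$.

The class $SW_0$ is a nonzero section of the orientation local system of $H^+$, so $H^+$ is orientable. By (4), the class $SW_1\in H^2(\widetilde B;\mathbb Z)$ restricts to $\pm SW(X,\mathfrak s)\,v$ on the fibre. This multiple of $v$ therefore has zero transgression, which is the first assertion.

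Return to the whole of $B$. Since its transgression vanishes, $SW(X,\mathfrak s)\,v$ extends to $\widetilde B$. If $SW(X,\mathfrak s)$ is odd, the powers of an extension restrict to a basis of $H^*(\mathbb{CP}^\infty;\mathbb F_2)$. By Leray–Hirsch, $H^*(B;\mathbb F_2)\to H^*(\widetilde B;\mathbb F_2)$ is injective. Now apply Theorem B(1) over $\widetilde B$. ∎

The hypothesis $b^+>3$ is necessary. On the Fermat quartic, $z_0\mapsto -z_0$ and complex conjugation act on $H^+$ by $\operatorname{diag}(1,-1,-1)$ and $\operatorname{diag}(-1,1,-1)$. Their Borel family has $w_3\neq0$.

## 6. Proof of Theorem E

### The prime 2

Apply Theorem B(3) on the skeleta of $B\Gamma$. There are only finitely many choices for $g_1,\dots,g_\rho$, so one choice works on all skeleta.

The classes $u_\chi=c_1(\chi)$ mod 2 are distinct elements of the polynomial ring $H^*(B\Gamma;\mathbb F_2)$. Let $F$ be the algebraic closure of its fraction field. Factoring over $F$ gives
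$$\prod_\chi(1+u_\chi z)^{d_\chi}=\prod_{i=1}^{d+\rho}(1+\mu_iz)\Big/\prod_{i=1}^{\rho}(1+\nu_iz),$$
where some $\mu_i,\nu_i$ may be zero.

Suppose a finite product $\prod(1+\gamma z)^{m_\gamma}$ equals $1$, with distinct nonzero $\gamma\in F$ and 2-adic exponents. Its logarithmic derivative shows that every $m_\gamma$ is even. Squaring is injective on $F[[z]]$, so we can halve the exponents and repeat. Hence every $m_\gamma$ is zero.

It follows that
$$d_\chi=\#\{i:\mu_i=u_\chi\}-\#\{i:\nu_i=u_\chi\}$$
for nontrivial $\chi$, and that all other nonzero $\mu_i,\nu_i$ cancel. The formula also holds for the trivial character, because $\sum d_\chi=d$. This proves part 1.

### Odd primes

We prove slightly more. It suffices that for each $N$ there is a spin$^c$ family over the lens space $S^{2N+1}/\Gamma$ with the prescribed $D$ and $H^+$. These families need not be compatible.

Write $D=\sum_{j\in\mathbb F_p}d_jL^j$, where $L$ is a faithful character, and put $v=c_1(L)$. Write $SW_m=\lambda(x^m)v^{m-n}$ mod $p$, with $\lambda(x^m)=0$ for $m<n$. After passing to a diagonal subsequence, each $\lambda(x^m)$ is independent of $N$ for large $N$. This defines a linear map $\lambda:\mathbb F_p[x]\to\mathbb F_p$ with $\lambda(x^n)\ne0$.

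**Step 1: a functional equation.** In Proposition 2.1, set $\xi_i=0$ for $i>2$. Each coefficient of the resulting identity can be checked on a sufficiently large lens space, where the $d_j$ may be replaced by nearby integers. So it holds over $\mathbb F_p[v]$, and we may set $v=1$. Put
$$\gamma=1+\xi_1+\xi_2,\qquad\Phi(x)=(x+\xi_1x^p+\xi_2x^{p^2})/\gamma .$$
Then $P(v)$ becomes $\gamma$, $P(x+jv)$ becomes $\gamma(\Phi+j)$, and $q(H^+)$ becomes $\gamma^{k-\kappa}$. Since $\Phi'=\gamma^{-1}$ and $d=k+n+1$, we obtain
$$\lambda(g)=(\Phi')^{\kappa+1}\lambda(Ag),\qquad Ag=g(\Phi)\prod_j\Big(\frac{\Phi+j}{x+j}\Big)^{-d_j}. \tag{8}$$

Let $\wp=x^p-x$. We use two specialisations over $\mathbb F_p[[\epsilon]]$:

- $(\xi_1,\xi_2)=(\epsilon/(1-\epsilon),0)$ gives $\Phi=x+\epsilon\wp$ and $\Phi'=1-\epsilon$.
- $(\xi_1,\xi_2)=(-\epsilon,\epsilon)$ gives $\Phi=x+\epsilon\wp^p$ and $\Phi'=1$.

Each $x+j$ divides $\wp$, so in both cases $A$ acts on $\mathbb F_p[x][[\epsilon]]$. It is invertible, being the identity mod $\epsilon$.

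**Step 2: rationality.** In $\mathbb F_p((x^{-1}))$, put
$$S=\sum_m\lambda(x^m)x^{-m-1},\qquad e=x^d\prod_j(1+j/x)^{d_j},\qquad\Theta=eS .$$
Then $\lambda(g)=\operatorname{Res}(gS)$.

Substitution in a Laurent series $R$ is defined by $R(x+\epsilon f)=\sum_i\epsilon^if^iR^{[i]}$, where $(x^m)^{[i]}=\binom mix^{m-i}$. We have $Ag=g(\Phi)\,e/e(\Phi)$. This is clear for integer $d_j$, and follows in general by $p$-adic continuity.

We also have the change of variables formula $\operatorname{Res}\big(R(\Phi)\Phi'\big)=\operatorname{Res}R$. It suffices to check this for $R=x^m$ in characteristic zero, where $\Phi^m\Phi'-x^m$ is a derivative. Apply it to $R=gS$ and compare with (8):
$$\operatorname{Res}\Big(Ag\cdot\frac{\Theta(\Phi)-(\Phi')^\kappa\,\Theta}{e}\Big)=0\qquad\text{for all }g .$$

Since $A$ is invertible, the fraction lies in $\mathbb F_p[x][[\epsilon]]$. Take its coefficient of $\epsilon^\kappa$ in the two specialisations. As $\kappa\ge1$, we find that
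$$\wp^\kappa\,\Theta^{[\kappa]}/e-(-1)^\kappa S\qquad\text{and}\qquad\wp^{p\kappa}\,\Theta^{[\kappa]}/e$$
are polynomials. Hence $\wp^{(p-1)\kappa}S$ is a polynomial.

**Step 3: the order of a pole.** The series $S$ is nonzero and contains only negative powers of $x$. By Step 2, it is a rational function with poles only in $\mathbb F_p$. It has a pole at some $x=-j$, of order $r$ with $1\le r\le(p-1)\kappa$.

Let $g=\prod_i(x+i)^{m_i}$ be the denominator of $S$ divided by $x+j$, so $m_j=r-1$. Then $gS$ has exactly one finite pole, and it is simple. Therefore $\lambda(g)\ne0$, and $\lambda(gR)=\lambda(g)R(-j)$ for every polynomial $R$.

For $\Phi=x+\epsilon\wp$ we have
$$Ag=g\prod_i\Big(1+\frac{\epsilon\wp}{x+i}\Big)^{m_i-d_i}.$$
At $x=-j$, the polynomial $\wp/(x+i)$ equals $-1$ if $i=j$ and $0$ otherwise. So (8) gives $1=(1-\epsilon)^{\kappa+r-d_j}$ in $\mathbb F_p[[\epsilon]]$. This forces $d_j=\kappa+r$, and hence $\kappa<d_j\le p\kappa$. ∎

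## 7. Proof of Theorem F

We use two classical results.

- Wall [W]: in a unimodular lattice with $b^\pm\ge2$, primitive vectors of equal square and type (characteristic or not) are related by an isometry.
- Freedman [Fr]: closed simply connected topological 4-manifolds are classified by their intersection form and Kirby–Siebenmann invariant, and isometries are realised by homeomorphisms. Every unimodular form occurs, with either value of the invariant if the form is odd.

Building a family on a homeomorphic connected sum follows the strategy of [KKN, BK].

**Part 1.** Let the circle act on $\mathbb{CP}^2$ by $[z_0:z_1:\zeta z_2]$. Let $Y$ be the blow-up at $[1:0:0]$, with its equivariant ruling $Y\to\mathbb{CP}^1$. Twist its canonical spin$^c$ structure by the pull-back of $\mathcal O(d-1)$. In a diagonal basis the first Chern class is $(2d+1,\,2d-1)$, of square $8d$. The equivariant index is $H^0(\mathbb{CP}^1,\mathcal O(d-1))$, a sum of $d$ consecutive characters.

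Form the equivariant connected sum
$$X'=Y\,\#\,(b^+-1)\mathbb{CP}^2\,\#\,(b^--1)\overline{\mathbb{CP}}{}^2$$
at points of the fixed spheres. On the extra summands use the canonical structure of $\mathbb{CP}^2$ twisted by $\mathcal O(-1)$. Its first Chern class is a generator and its equivariant index is zero. After the lifts of the action are adjusted by characters, the spin$^c$ structures glue, and the equivariant indices add.

The resulting class $c'$ is primitive and characteristic, with $c'^2=c_1(\mathfrak s)^2$. The form of $X$ is odd, since it has a primitive characteristic vector. So there is a homeomorphism $X\cong X'$ taking $c_1(\mathfrak s)$ to $c'$. Let $E_N\to\mathbb{CP}^N$ be the Borel family of $X'$, regarded as a topological $X$-bundle.

Suppose $E_N$ is smoothable. The class $w_2$ and the rational Pontryagin classes of the vertical tangent bundle are topological invariants. So the new smoothing has a spin$^c$ structure with the same first Chern class as the old one, and this extends $\mathfrak s$. By the families index theorem it has the same $\operatorname{ch}D$. It therefore has the same $D$, as $K(\mathbb{CP}^N)$ is torsion free. The bundle $H^+$ is trivial.

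Choose an odd prime $p>d$ not dividing $SW(X,\mathfrak s)$, and pull back to lens spaces. Then every $d_j$ is $0$ or $1$, while $\kappa=k\ge1$. If every $E_N$ were smoothable, this would contradict the form of Theorem E(2) proved in §6.

**Part 2.** In $X'$, replace $2\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ by two copies of $\mathbb{CP}^1\times\mathbb{CP}^1$, each rotated in its first factor. Twist their canonical structures by $\mathcal O(0,2m-1)$ and $\mathcal O(1,-m-1)$, where $m\in\mathbb Z$. The first Chern classes have squares $16m$ and $-16m$, so $c'^2$ is unchanged.

The first copy has index $2m$ times a character. The second has index $-m$ times the sum of two consecutive characters. These characters do not depend on $m$. So the total multiplicity of odd weights in $D$ changes by $\pm m$, and we can arrange that it equals $N$.

Over $\mathbb{CP}^N$, any smoothing then has $c(D)=(1+v)^N=1+v^N$ mod 2. Since $N>d+\rho$, this contradicts Theorem B(3).

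**Part 3.** Write the intersection lattice as $Q'\oplus4H$, with $Q'$ indefinite and $H$ the hyperbolic plane. By Wall's theorem we may assume $c_1(\mathfrak s)\in Q'$. Indeed, if $Q'$ is even, it contains primitive vectors of every even square. If $Q'$ is odd, the vectors $(2j+1,1,\dots,1;\,2j-1,1,\dots,1)$ realise every possible square of a primitive characteristic vector.

So $X$ is homeomorphic to $X_0\#4(S^2\times S^2)$, with $c_1(\mathfrak s)$ supported on $X_0$. Choose a chart $\mathbb R^4\subset X_0$. For $y\in S^2\subset\mathbb R^4$, attach the four summands at $\pm y$ and $\pm2y$, using translates of one small ball. This gives an $X$-bundle over $\mathbb{RP}^2$.

Take the product of two reflections on $S^2\times S^2$, isotoped to be the identity on the attaching ball. It acts by $-1$ on $H^2$. Applying it to the two summands at $\pm y$ gives a bundle automorphism. Its mapping torus is an $X$-bundle over $\mathbb{RP}^2\times S^1$ whose monodromy preserves $\mathfrak s$.

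Let $\ell_1,\ell_2$ be the nontrivial real line bundles on the two factors, and put $\theta_i=w_1(\ell_i)$. Up to a trivial summand, $H^+=\ell_1\oplus\ell_2\oplus(\ell_1\otimes\ell_2)$. Thus
$$w_3=\theta_1\theta_2(\theta_1+\theta_2)=\theta_1^2\theta_2\neq0 .$$
By Theorem D, the bundle is not smoothable. ∎
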